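\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{Hyperbolic vacuum in dS spacetime for arbitrary mass and coupling: \\
exact expectation values and a critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the vacuum expectation values (VEVs) of the field squared and
energy-momentum tensor in the hyperbolic vacuum of $(D+1)$-dimensional de
Sitter (dS) spacetime, relative to the Bunch-Davies state. The result holds
for all $D\geq 2$ and for every mass and curvature coupling for which the
latter state exists. Exact expressions were previously available for a
conformally coupled massless field. We show that the variation of the
two-point function under a broken dS isometry is an integral over a finite
interval of imaginary frequencies. Integration of this identity gives the
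VEVs without a mode sum and without separate supercurvature terms. The mean
field squared stays below its Bunch-Davies value at all times if and only if
the mass does not exceed a critical value, fixed by the unique zero of an
explicit integral. The same threshold governs the energy density for all
couplings up to the conformal one. For heavy fields the energy density
evolves from that of negative-energy radiation to that of positive-energy
dust. The thermal relation between the two vacua fails for generic masses.
\end{abstract}

Keywords: Hyperbolic vacuum, de Sitter spacetime, massive scalar field, Ward
identity

\bigskip

\section{Introduction}

A quantum field in a curved background has, in general, several natural
vacuum states, each attached to a family of normal modes \cite{Birr82}. They
can be compared through local observables, such as the mean field squared
and the energy-momentum tensor. If two states have the same short-distance
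singularities, the differences of these quantities are finite and free of
renormalization ambiguities. In de Sitter (dS) spacetime the usual reference
state is the maximally symmetric Bunch-Davies (BD) vacuum \cite{Bunc78}. The
foliation by spatial sections of negative curvature, which arises in open
inflation and in studies of entanglement \cite{Sasa95,Mald13}, singles out a
different state, the hyperbolic (H-) vacuum \cite{Pfau82}.

For a conformally coupled massless scalar field, the energy-momentum tensor
of the H-vacuum was found in three spatial dimensions by Pfautsch
\cite{Pfau82}. Saharian, Petrosyan and Torosyan \cite{SPT} obtained the
vacuum expectation values (VEVs) of this field in any number $D$ of spatial
dimensions. They showed that the mean field squared and the energy density
lie below the BD values, and that the BD state is thermal relative to the
H-vacuum. Less is known for other fields. The mode integral for the two-point
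function is given in \cite{Saha21}. The leading early-time divergence of the
energy density of a minimally coupled massless field in $D=3$ was discussed
in \cite{Dimi15}. The flat spacetime analog, the conformal vacuum of the
Milne universe, was treated for a massless field with general coupling in
\cite{Petr22}. The BD function has been expanded in hyperbolic modes in
\cite{Sasa95} for $D=3$ and in \cite{Mosc98} for general $D$. That expansion
consists of an oscillatory integral and, for light fields, of discrete
supercurvature terms, and the sign of the VEVs is not apparent from it.

In this paper we solve the problem for a general mass $m$ and curvature
coupling $\xi $. The method rests on the fact that a dS boost which does not
preserve the H-vacuum shifts the frequency of the modes by $\pm i$. As a
result, the variation of the mode integral collapses to a finite segment. We
combine this Ward identity with the observation of \cite{Dimi15} that an
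infinite boost takes the hyperbolic modes into the BD modes, and we prove the
corresponding statement for the two-point functions. This leads to the
representation (\ref{DW}) for the difference of the Hadamard functions and to
the formulas (\ref{fD}), (\ref{eps}) and (\ref{pres}) for the VEVs. With
their help we determine exactly how far the inequalities of \cite{SPT}
extend in the mass. The boundary is a critical mass which, at conformal
coupling, is positive and smaller than the mass at which the principal series
begins.

Section \ref{sec:Two} collects the two-point functions and the properties of
the modes. The Ward identity is derived and integrated in section
\ref{sec:Had}. Section \ref{sec:VEV} contains the VEVs and their asymptotics,
and the critical mass is established in section \ref{sec:Sign}. We conclude
in section \ref{sec:Conc}.

\section{Two-point functions in hyperbolic and Bunch-Davies vacua}

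\label{sec:Two}

We take $D\geq 2$ and use units in which the dS curvature radius is $\alpha
=1$. The open chart has the line element
\begin{equation}
ds^{2}=dt^{2}-a^{2}(dr^{2}+\sinh ^{2}r\,d\Omega _{D-1}^{2}),\qquad a=\sinh t,
\end{equation}
with $t>0$. Its conformal time $\eta <0$ is given by $e^{\eta }=\tanh (t/2)$,
so that $a=-1/\sinh \eta $. The inflationary coordinates, in which
$ds^{2}=\eta _{\mathrm{I}}^{-2}(d\eta _{\mathrm{I}}^{2}-d\mathbf{r}_{\mathrm{I}}^{2})$,
are related to these by
\begin{equation}
\eta _{\mathrm{I}}\pm r_{\mathrm{I}}=\tanh \frac{\eta \pm r}{2}.
\label{coord}
\end{equation}
The field obeys $(\Box +m^{2}+\xi R)\varphi =0$ with $R=D(D+1)$. We assume
$m^{2}\geq 0$ and $m^{2}+\xi R>0$, the second inequality being the condition
for the existence of the BD state. The parameter
\begin{equation}
\nu =\sqrt{D^{2}/4-\xi D(D+1)-m^{2}}
\end{equation}
then either lies in $[0,D/2)$ or equals $i\kappa $ with $\kappa >0$. The
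conformal coupling is $\xi _{D}=(D-1)/(4D)$, and the case solved in
\cite{SPT} has $\nu =1/2$. We use the notation
\begin{equation}
\rho =\frac{D-1}{2},\qquad c_{D}=\frac{(4\pi )^{-D/2}}{\Gamma (D/2)},\qquad
\gamma _{b}(y)=\Gamma (b+y)\Gamma (b-y).
\end{equation}
Standard properties of special functions are taken from \cite{Nist10}, and
$F={}_{2}F_{1}$.

The time dependence of the modes is described by the Legendre function
$P_{\nu -1/2}^{\mu }(\cosh t)$, which we abbreviate as
\begin{equation}
P^{\mu }(t)=\frac{\coth ^{\mu }(t/2)}{\Gamma (1-\mu )}F\left( \tfrac{1}{2}
+\nu ,\tfrac{1}{2}-\nu ;1-\mu ;-\sinh ^{2}(t/2)\right) .  \label{Pdef}
\end{equation}
It is entire in $\mu $, real for real $\mu $, and satisfies
\begin{equation}
(\partial _{t}-\mu \coth t)P^{\mu }=P^{\mu +1},\qquad (\partial _{t}+\mu
\coth t)P^{\mu }=\left[ \nu ^{2}-(\mu -\tfrac{1}{2})^{2}\right] P^{\mu -1}.
\label{Prec}
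\end{equation}
The spatial dependence enters through $w=\cosh \zeta =\cosh r\cosh r^{\prime
}-\sinh r\sinh r^{\prime }\cos \theta $, where $\theta $ is the angle between
the two directions, and through the functions
\begin{equation}
Z_{\mu }(w)=\gamma _{\rho }(\mu )F\left( \rho +\mu ,\rho -\mu ;\frac{D}{2};
\frac{1-w}{2}\right) ,\qquad U_{\mu }(w)=-\partial _{w}Z_{\mu }(w).
\end{equation}
Comparison of the power series in $1-w$ gives
\begin{equation}
(w\partial _{w}+\rho \pm \mu )Z_{\mu }=U_{\mu \pm 1},\qquad U_{\mu }=\frac{1}{D}
\left. Z_{\mu }\right\vert _{D\rightarrow D+2}.  \label{Zrec}
\end{equation}
In particular, $U_{\mu }$ is analytic for $|\mathrm{Re}\,\mu |<\rho +1$. We
will also use the Laplace integral
\begin{equation}
Z_{\mu }(w)=\gamma _{\rho }(\mu )\left\langle (\cosh \zeta +n_{1}\sinh \zeta
)^{\mu -\rho }\right\rangle _{\mathbf{n}},  \label{Lap}
\end{equation}
where the average is over unit vectors $\mathbf{n}\in S^{D-1}$.

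In this notation the mode sum for the H-vacuum \cite{Saha21,SPT} gives the
Wightman function
\begin{equation}
W(x,x^{\prime })=\frac{c_{D}}{(aa^{\prime })^{\rho }}\int_{0}^{\infty
}dz\,z\,Z_{iz}(w)P^{iz}(t)P^{-iz}(t^{\prime }),  \label{WH}
\end{equation}
where $a^{\prime }=\sinh t^{\prime }$. The Hadamard function is
$G(x,x^{\prime })=W(x,x^{\prime })+W(x^{\prime },x)$. As usual, (\ref{WH}) is
a distribution: the integral is taken after smearing with smooth test
functions of compact support. For the BD vacuum one has
\begin{equation}
W_{\mathrm{BD}}(x,x^{\prime })=(\eta _{\mathrm{I}}\eta _{\mathrm{I}}^{\prime
})^{\rho }\int \frac{d^{D}\mathbf{k}\;e^{i\mathbf{k}\cdot (\mathbf{r}_{\mathrm{I}}
-\mathbf{r}_{\mathrm{I}}^{\prime })}}{2(2\pi )^{D}k}\,\chi _{\mathrm{BD}}
(k|\eta _{\mathrm{I}}|)\chi _{\mathrm{BD}}^{\ast }(k|\eta _{\mathrm{I}}^{\prime }|).
\label{WBD}
\end{equation}
Here $\chi _{\mathrm{BD}}(v)=e^{i\pi (2\nu +1)/4}\sqrt{\pi v/2}\,H_{\nu
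}^{(1)}(v)$ is the solution of $\partial _{v}^{2}\chi =[(\nu
^{2}-1/4)/v^{2}-1]\chi $ that behaves as $e^{iv}$ for large $v$. At spacelike
separations \cite{Cand75,Bunc78}
\begin{equation}
W_{\mathrm{BD}}=\frac{\gamma _{D/2}(\nu )}{(4\pi )^{\frac{D+1}{2}}\Gamma (
\frac{D+1}{2})}F\left( \frac{D}{2}+\nu ,\frac{D}{2}-\nu ;\frac{D+1}{2};\frac{1+u}{2}
\right) ,  \label{WBD2}
\end{equation}
with $u=\cosh t\cosh t^{\prime }-aa^{\prime }w$.

To control the mode integral we introduce $\chi _{\mu }(\eta )=\Gamma (1-\mu
)P^{\mu }(t)$. This function obeys
\begin{equation}
\partial _{\eta }^{2}\chi _{\mu }=(\mu ^{2}+V)\chi _{\mu },\qquad V=\frac{\nu
^{2}-1/4}{\sinh ^{2}\eta },  \label{ode}
\end{equation}
and, for $\mathrm{Re}\,\mu \leq 0$, the integral equation
\begin{equation}
\chi _{\mu }(\eta )=e^{-\mu \eta }+\int_{-\infty }^{\eta }d\eta ^{\prime }\,
\frac{\sinh [\mu (\eta -\eta ^{\prime })]}{\mu }V(\eta ^{\prime })\chi _{\mu
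}(\eta ^{\prime }).  \label{Volt}
\end{equation}
Iterating it and using $|V|\leq |\nu ^{2}-1/4|/\eta ^{2}$, we get
\begin{equation}
|e^{\mu \eta }\chi _{\mu }|,\ |\mu ^{-1}e^{\mu \eta }\partial _{\eta }\chi
_{\mu }|\ \leq \ \exp \frac{|\nu ^{2}-1/4|}{|\mu \eta |}.  \label{bound}
\end{equation}
Together with the first relation in (\ref{Prec}), this shows that $\chi _{\mu
}$ is bounded for $|\mathrm{Re}\,\mu |\leq 1$, $|\mathrm{Im}\,\mu |\geq 1$,
locally uniformly in $\eta $. For a test function $\phi (\eta )$ and any
positive integer $N$, equation (\ref{ode}) gives
\begin{equation}
\int d\eta \,\phi \chi _{\mu }=\mu ^{-2N}\int d\eta \,\chi _{\mu }(\partial
_{\eta }^{2}-V)^{N}\phi .  \label{parts}
\end{equation}
Hence the smeared modes decrease in that strip faster than any power of $|\mu |$.

\section{Hadamard function for general mass and coupling}

\label{sec:Had}

\subsection{Ward identity}

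The H-vacuum is invariant under the isometries of the spatial sections. We
consider its variation along the dS Killing vector
\begin{equation}
K=\cosh r\,\partial _{t}-\coth t\sinh r\,\partial _{r}=-\eta _{\mathrm{I}}
\partial _{\eta _{\mathrm{I}}}-r_{\mathrm{I}}\partial _{r_{\mathrm{I}}}.
\end{equation}
Since $\sinh r\,\partial _{r}w=w\cosh r-\cosh r^{\prime }$, the action on
both arguments of $W$ is
\begin{equation}
(K+K^{\prime })W=\cosh r\,LW+\cosh r^{\prime }\,L^{\prime }W,\qquad
L=\partial _{t}+(\coth t^{\prime }-w\coth t)\partial _{w},
\end{equation}
where $L^{\prime }$ is obtained from $L$ by $t\leftrightarrow t^{\prime }$.

From (\ref{Zrec}) we have $2\mu Z_{\mu }=U_{\mu +1}-U_{\mu -1}$ and
$2(w\partial _{w}+\rho )Z_{\mu }=U_{\mu +1}+U_{\mu -1}$. For the integrand of
(\ref{WH}), with $\mu =iz$, this gives
\begin{align}
& 2\mu (aa^{\prime })^{\rho }L\left[ (aa^{\prime })^{-\rho }Z_{\mu }P^{\mu
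}(t)P^{-\mu }(t^{\prime })\right]  \notag \\
& \quad =\left[ U_{\mu +1}(\partial _{t}-\mu \coth t)P^{\mu }(t)-U_{\mu
-1}(\partial _{t}+\mu \coth t)P^{\mu }(t)\right] P^{-\mu }(t^{\prime })
\notag \\
& \qquad -2\mu \coth t^{\prime }\,U_{\mu }P^{\mu }(t)P^{-\mu }(t^{\prime }).
\label{Lmode}
\end{align}
In the square brackets we apply (\ref{Prec}). In the last term we apply its
consequence
\begin{equation*}
2\mu \coth t^{\prime }\,P^{-\mu }(t^{\prime })=P^{1-\mu }(t^{\prime })-\left[
\nu ^{2}-(\mu +\tfrac{1}{2})^{2}\right] P^{-\mu -1}(t^{\prime }).
\end{equation*}
The four resulting terms combine into the difference $E(\mu +1/2)-E(\mu
-1/2)$, where
\begin{equation}
E(y)=U_{y+\frac{1}{2}}(w)P^{\frac{1}{2}+y}(t)P^{\frac{1}{2}-y}(t^{\prime
})+(\nu ^{2}-y^{2})U_{y-\frac{1}{2}}(w)P^{y-\frac{1}{2}}(t)P^{-y-\frac{1}{2}
}(t^{\prime }).  \label{E}
\end{equation}

The function $E(y)$ is analytic in the closed strip $|\mathrm{Re}\,y|\leq 1/2$.
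By Stirling's formula, the gamma functions contained in $U$ and in the two
Legendre functions combine to a factor of at most power growth in $\mathrm{Im}\,y$.
By (\ref{Lap}) and (\ref{parts}), the smeared $E(y)$ therefore decreases
rapidly as $\mathrm{Im}\,y\rightarrow \infty $. Cauchy's theorem for the
half-strip yields
\begin{equation}
\int_{0}^{i\infty }d\mu \left[ E(\mu +\tfrac{1}{2})-E(\mu -\tfrac{1}{2})
\right] =-\int_{-1/2}^{1/2}dy\,E(y).  \label{Cauchy}
\end{equation}
Since $z\,dz=-\mu \,d\mu $, we find $LW=S(t,t^{\prime },w)$, with
\begin{equation}
S(t,t^{\prime },w)=\frac{c_{D}}{2(aa^{\prime })^{\rho }}\int_{-1/2}^{1/2}dy
\,E(y).  \label{S}
\end{equation}
This function is real and smooth, including on the light cone and at
coincident points. The relation $W(x^{\prime },x)=W^{\ast }(x,x^{\prime })$
then gives $L^{\prime }W=S(t^{\prime },t,w)$, and we arrive at the Ward
identity
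\begin{equation}
(K+K^{\prime })W(x,x^{\prime })=J(x,x^{\prime })\equiv \cosh
r\,S(t,t^{\prime },w)+\cosh r^{\prime }\,S(t^{\prime },t,w).  \label{Ward}
\end{equation}

\subsection{Infinite boost}

The flow of $K$ takes the point $x=(\eta _{\mathrm{I}},\mathbf{r}_{\mathrm{I}})$
to $x_{\tau }=e^{-\tau }(\eta _{\mathrm{I}},\mathbf{r}_{\mathrm{I}})$. For
$\tau \geq 0$ it maps the open chart, $r_{\mathrm{I}}<1+\eta _{\mathrm{I}}$,
into itself. We now show that, in the sense of distributions,
\begin{equation}
\lim_{\tau \rightarrow \infty }W(x_{\tau },x_{\tau }^{\prime })=W_{\mathrm{BD}}
(x,x^{\prime }).  \label{limit}
\end{equation}
For individual modes in $D=3$ this limit was noted in \cite{Dimi15}. What has
to be added is the control of the integral, in particular of its infrared end.

Put $\delta =2e^{-\tau }$. By (\ref{coord}), the hyperbolic coordinates of
$x_{\tau }$ satisfy $(\eta ,\mathbf{r})/\delta \rightarrow (\eta _{\mathrm{I}},
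\mathbf{r}_{\mathrm{I}})$, uniformly on compact sets and with all
derivatives. We write (\ref{WH}) as
\begin{equation}
W=c_{D}(\sinh \eta \sinh \eta ^{\prime })^{\rho }\int_{0}^{\infty }dz\,\frac{
\sinh (\pi z)}{\pi }Z_{iz}(w)\chi _{iz}(\eta )\chi _{iz}^{\ast }(\eta
^{\prime })  \label{WH2}
\end{equation}
and set $z=k/\delta $. For large $z$ one has $\pi ^{-1}\sinh (\pi z)\gamma
_{\rho }(iz)\sim z^{D-2}$. At fixed $k$, the average in (\ref{Lap}) tends to
$\langle e^{ikn_{1}|\mathbf{r}_{\mathrm{I}}-\mathbf{r}_{\mathrm{I}}^{\prime
}|}\rangle _{\mathbf{n}}$. In the variable $v=z|\eta |$, the potential in
(\ref{Volt}) tends to $(\nu ^{2}-1/4)/v^{2}$ and is bounded by the modulus of
that limit, so $\chi _{iz}\rightarrow \chi _{\mathrm{BD}}(k|\eta _{\mathrm{I}}|)$.
Thus the integrand tends to that of (\ref{WBD}), integrated over the
directions of $\mathbf{k}$.

It remains to justify the interchange of the limit and the integral. Fix $\nu
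_{1}$ with
\begin{equation*}
\max (1/2,\mathrm{Re}\,\nu )<\nu _{1}<D/2,
\end{equation*}
and let $v_{1}=|\eta |\max (z,1)$. For $v_{1}\leq 1$, equation (\ref{ode})
has the form $\partial _{v_{1}}^{2}\chi =[(\nu ^{2}-1/4)/v_{1}^{2}+b]\chi $,
with a function $b$ bounded uniformly in $z$. The initial data at $v_{1}=1$
are also uniformly bounded, by (\ref{bound}) for $z\geq 1$ and by continuity
for $z\leq 1$. In the variable $\ln v_{1}$ this is an equation with constant
coefficients and exponents $1/2\pm \nu $, perturbed by the integrable term
$bv_{1}^{2}$. Gronwall's inequality gives
\begin{equation}
|\chi _{iz}(\eta )|\leq \mathrm{const}\cdot v_{1}^{1/2-\nu _{1}},\qquad
v_{1}\leq 1.  \label{IR}
\end{equation}
Consequently, the range $z<1$ contributes $O(\delta ^{D-2\nu _{1}})$ to
(\ref{WH2}), which tends to zero. For $\delta <k<1$ the integrand of the $k$-integral
is bounded by a constant times $k^{D-1-2\nu _{1}}$, which is integrable. For
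$k>1$ we use (\ref{bound}) and (\ref{parts}) in the variable $\eta /\delta $.
The rescaled potential $\delta ^{2}V$ and the test functions are bounded with
all their derivatives, so the smeared integrand decreases faster than any
power of $k$, uniformly in $\delta $. Dominated convergence proves
(\ref{limit}).

\subsection{Integral representation}

We integrate (\ref{Ward}) along the flow and use (\ref{limit}). As $J$ is
symmetric, the result for $\Delta W=W-W_{\mathrm{BD}}$ is
\begin{equation}
G(x,x^{\prime })-G_{\mathrm{BD}}(x,x^{\prime })=2\Delta W(x,x^{\prime
})=-2\int_{0}^{\infty }d\tau \,J(x_{\tau },x_{\tau }^{\prime }).  \label{DW}
\end{equation}
The argument that led to (\ref{IR}) also gives $P^{\mu }(t)=O(a^{\nu
_{1}-1/2})$ for large $t$, uniformly for bounded $\mu $. By (\ref{Prec}) the
same holds for all $t$-derivatives. Therefore the integrand in (\ref{DW}) and
all its derivatives with respect to $x$ and $x^{\prime }$ are $O(e^{-(D-2\nu
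_{1})\tau })$, locally uniformly. It follows that $\Delta W$ is a smooth
function and that coincidence limits may be taken under the integral.

\section{Vacuum expectation values}

\label{sec:VEV}

\subsection{Mean field squared}

Let $f_{D}=\langle \varphi ^{2}\rangle -\langle \varphi ^{2}\rangle _{\mathrm{BD}}
=\Delta W(x,x)$. By homogeneity it depends only on $t$, and we can evaluate
it at $r=0$, where the flow is $t\rightarrow t+\tau $. Formula (\ref{DW})
then states that $\dot{f}_{D}=2S(t,t,1)$ and $f_{D}(\infty )=0$, the dot
standing for $\partial _{t}$. We substitute $U_{y\pm 1/2}(1)=(1/2\pm
y/D)\gamma _{D/2}(y)$ in (\ref{E}) and drop the terms odd in $y$. This gives
\begin{equation}
H\equiv a^{D}\dot{f}_{D}=c_{D}\,a\int_{0}^{1/2}dy\,\gamma _{D/2}(y)Q(y,t),
\label{H}
\end{equation}
where
\begin{equation}
Q(y,t)=P^{\frac{1}{2}+y}P^{\frac{1}{2}-y}+(\nu ^{2}-y^{2})P^{y-\frac{1}{2}
}P^{-y-\frac{1}{2}}.  \label{Q}
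\end{equation}
By (\ref{Prec}), $Q=\coth t\,(a\partial _{a}+2\mu )(P^{\mu }P^{-\mu })$ with
$\mu =1/2+y$. We use Bailey's product formula \cite{Bail35}, which for the
functions (\ref{Pdef}) reads
\begin{equation}
P^{\mu }(t)P^{-\mu }(t)=\frac{1}{\gamma _{1}(\mu )}\,{}_{3}F_{2}\left(
\tfrac{1}{2},\tfrac{1}{2}+\nu ,\tfrac{1}{2}-\nu ;1+\mu ,1-\mu ;-a^{2}\right) .
\label{Bailey}
\end{equation}
Applying $a\partial _{a}+2\mu $ to the power series, we find $H=h_{D}(a)\cosh t$,
where
\begin{equation}
h_{D}(a)=\frac{2c_{D}}{\pi }\int_{0}^{1/2}dy\,\gamma _{D/2}(y)\cos (\pi
y)\,{}_{3}F_{2}\left( \tfrac{1}{2},\tfrac{1}{2}+\nu ,\tfrac{1}{2}-\nu ;
\tfrac{1}{2}+y,\tfrac{1}{2}-y;-a^{2}\right) .  \label{hD}
\end{equation}
The integrand is regular at $y=1/2$, because the cosine cancels the pole of
the hypergeometric function. The mean field squared is thus
\begin{equation}
\langle \varphi ^{2}\rangle =\langle \varphi ^{2}\rangle _{\mathrm{BD}}+f_{D},
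\qquad f_{D}=-\int_{\sinh t}^{\infty }\frac{da}{a^{D}}\,h_{D}(a).  \label{fD}
\end{equation}
This single formula covers even and odd $D$, and real and imaginary $\nu $.

For $a<1$ one has $h_{D}=\sum_{n\geq 0}h_{D,n}a^{2n}$, with
\begin{equation}
h_{D,n}=2c_{D}\frac{(-1)^{n}}{n!}(\tfrac{1}{2})_{n}(\tfrac{1}{2}+\nu )_{n}(
\tfrac{1}{2}-\nu )_{n}\,I_{D}(n+\tfrac{1}{2}).  \label{hn}
\end{equation}
Here $(b)_{n}$ is the Pochhammer symbol and
\begin{equation}
I_{D}(q)=\int_{0}^{1/2}dy\,\frac{\Gamma (D/2+y)\Gamma (D/2-y)}{\Gamma
(q+y)\Gamma (q-y)}.  \label{ID}
\end{equation}
For half-integer $\nu $ the series terminates and $f_{D}$ is a polynomial in
$1/a$. For instance, $D=5$ and $\nu =3/2$ give $f_{5}=-11/(2880\pi
^{3}a^{4})-13/(288\pi ^{3}a^{2})$. For $\nu =1/2$ we get
$f_{D}=-B_{D}a^{1-D}$, where
\begin{equation}
B_{D}=\frac{2c_{D}}{\pi (D-1)}\int_{0}^{1/2}dy\,\gamma _{D/2}(y)\cos (\pi y)=
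\frac{c_{D}}{\pi }\int_{0}^{\infty }dz\,e^{-\pi z}|\Gamma (\rho +iz)|^{2}.
\label{BD}
\end{equation}
The second equality is (\ref{Cauchy}) applied to the function $e^{i\pi
y}\gamma _{D/2}(y)$. It shows that $B_{D}$ is the coefficient found in
\cite{SPT}.

\subsection{VEV of the energy-momentum tensor}

By homogeneity and isotropy,
\begin{equation}
\langle T_{i}^{k}\rangle =\langle T_{i}^{k}\rangle _{\mathrm{BD}}+\mathrm{diag}
(\varepsilon ,-p,\ldots ,-p).
\end{equation}
The difference of the two tensors is obtained from the smooth function
$\Delta W$ by the formula (see, e.g., \cite{SPT})
\begin{equation}
\Delta \langle T_{ik}\rangle =\lim_{x^{\prime }\rightarrow x}\partial
_{i^{\prime }}\partial _{k}\Delta W+\left[ (\xi -\tfrac{1}{4})g_{ik}\Box -\xi
\nabla _{i}\nabla _{k}-\xi Dg_{ik}\right] f_{D}.  \label{Tik}
\end{equation}
Since $\Delta W$ solves the field equation in each argument, this tensor is
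conserved and its trace is
\begin{equation}
\varepsilon -Dp=D(\xi -\xi _{D})\Box f_{D}+m^{2}f_{D},\qquad \Box
f_{D}=a^{-D}\dot{H}.  \label{trace}
\end{equation}

The spatial components follow from a shift of the dimension. By (\ref{Zrec})
and the relation $c_{D}=2\pi Dc_{D+2}$, the function (\ref{WH}) obeys
\begin{equation}
\partial _{w}W=-2\pi aa^{\prime }\left. W\right\vert _{D\rightarrow D+2},
\end{equation}
where $\nu $ is held fixed. Differentiation of (\ref{WBD2}) shows that
$W_{\mathrm{BD}}$ obeys the same relation. Approaching the coincidence limit
along a radial direction, where $w=\cosh (r-r^{\prime })$, we find $\lim
\partial _{r^{\prime }}\partial _{r}\Delta W=2\pi a^{2}f_{D+2}$. The
$11$-component of (\ref{Tik}) now gives $p$, and (\ref{trace}) gives
$\varepsilon $:
\begin{align}
\varepsilon & =2\pi Df_{D+2}+\tfrac{1}{4}\Box f_{D}+\xi D\coth t\,\dot{f}_{D}
+(m^{2}+\xi D^{2})f_{D},  \label{eps} \\
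p& =2\pi f_{D+2}+(\tfrac{1}{4}-\xi )\Box f_{D}+\xi \coth t\,\dot{f}_{D}+\xi
Df_{D}.  \label{pres}
\end{align}
Both $f_{D}$ and $f_{D+2}$ are given by (\ref{fD}) with the same $\nu $. The
conservation law $a\partial _{a}\varepsilon =-D(\varepsilon +p)$, combined
with (\ref{trace}), takes the form
\begin{equation}
\partial _{a}\left( a^{D+1}\varepsilon \right) =D(\xi -\xi _{D})\dot{H}
+m^{2}a^{D}f_{D}.  \label{cons}
\end{equation}

\subsection{Early times and the thermal interpretation}

For $t\rightarrow 0$ we have $f_{D}\sim -B_{D}a^{1-D}$,
$f_{D+2}=-B_{D+2}a^{-D-1}+O(a^{1-D})$ and $\dot{H}=O(a)$. Hence
\begin{equation}
\varepsilon =\frac{C_{D}(\xi )}{a^{D+1}}+O(a^{1-D}),\qquad p=\frac{\varepsilon
}{D}+O(a^{1-D}),  \label{early}
\end{equation}
with $C_{D}(\xi )=\xi D(D-1)B_{D}-2\pi DB_{D+2}$. Using (\ref{BD}), we can
write this coefficient as
\begin{equation}
C_{D}(\xi )=D(D-1)(\xi -\xi _{D})B_{D}-\frac{2c_{D}}{\pi (D+1)}
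\int_{0}^{1/2}dy\,(\tfrac{1}{4}-y^{2})\gamma _{D/2}(y)\cos (\pi y).
\label{CD}
\end{equation}
It is negative for $\xi \leq \xi _{D}$. For $m=0$, $\xi =\xi _{D}$, equation
(\ref{cons}) shows that the leading term in (\ref{early}) is exact. The
values $C_{3}(\xi _{3})=-1/(480\pi ^{2})$ and $C_{5}(\xi _{5})=-31/(60480\pi
^{3})$ agree with \cite{Pfau82,SPT}. For other couplings the leading term
differs from the conformal one, which was suggested in \cite{SPT} as the
general early-time asymptotic, by the first term in (\ref{CD}). The
coefficient $C_{D}(\xi )$ coincides with the one found for the Milne universe
in \cite{Petr22}.

The subleading terms decide whether the thermal interpretation survives. We
integrate the series for $h_{D}$ term by term in (\ref{fD}). For odd $D$ the
result contains the logarithm $h_{D,\rho }\ln a$. For even $D$ we get
\begin{equation}
f_{D}=\sum_{n=0}^{\infty }\frac{h_{D,n}\,a^{2n+1-D}}{2n+1-D}-\Phi _{D},
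\label{feven}
\end{equation}
where $\Phi _{D}$ is the finite part of $\int_{0}^{\infty }da\,a^{-D}h_{D}(a)$.
To evaluate it we use the Mellin transform
\begin{equation*}
\int_{0}^{\infty }dX\,X^{\sigma -1}{}_{3}F_{2}(a_{i};b_{j};-X)=\Gamma (\sigma
)\prod_{i}\frac{\Gamma (a_{i}-\sigma )}{\Gamma (a_{i})}\prod_{j}\frac{\Gamma
(b_{j})}{\Gamma (b_{j}-\sigma )}.
\end{equation*}
It holds for $0<\sigma <\min \mathrm{Re}\,a_{i}$ and, by analytic
continuation, gives the finite part for noninteger $\sigma <\min \mathrm{Re}\,a_{i}$.
At $\sigma =-\rho $ the dependence on $y$ in (\ref{hD}) cancels, and
\begin{equation}
\Phi _{D}=\frac{\Gamma (-\rho )\gamma _{D/2}(\nu )\cos (\pi \nu )}{\pi (4\pi
)^{(D+1)/2}}.  \label{PhiD}
\end{equation}
This is the finite part of (\ref{WBD2}) at $u=1$, that is, the renormalized
$\langle \varphi ^{2}\rangle _{\mathrm{BD}}$. So for even $D$ the series in
(\ref{feven}) is the renormalized mean field squared of the H-vacuum itself.

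Suppose now that the BD state were a gas of H-quanta with some occupation
numbers $n(z)\geq 0$. Then
\begin{equation}
a^{D-1}f_{D}=-2c_{D}\int_{0}^{\infty }dz\,z\,n(z)|\Gamma (\rho
+iz)|^{2}|P^{iz}(t)|^{2}.  \label{gas}
\end{equation}
For $\mu =iz$ the coefficients of the hypergeometric series in (\ref{Bailey})
are bounded in modulus by those at $z=0$. This series therefore exceeds $1/2$
for small real $a$, uniformly in $z$, and the finiteness of (\ref{gas})
implies that its weight in the integral is integrable. It follows that
(\ref{gas}) is an even analytic function of $a$ near $a=0$. This requires
$h_{D,\rho }=0$ for odd $D$ and $\Phi _{D}=0$ for even $D$. By (\ref{hn}),
(\ref{PhiD}) and $I_{D}(D/2)=1/2$, either condition forces $\nu $ to be a
half-integer. For all other $\nu $, no distribution of H-quanta, thermal or
not, reproduces even the mean field squared of the BD state. The special role
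of $\nu =1/2$ and $3/2$ in $D=3$ is also seen in the entanglement spectrum of
\cite{Mald13}.

\subsection{Late times}

For large $a$ and imaginary $\nu $ one has, uniformly for bounded $\mu $,
\begin{equation}
\sqrt{2\pi a}\,P^{\mu }(t)=\sum_{\pm }\frac{\Gamma (\pm \nu )(2a)^{\pm \nu }}{
\Gamma (1/2\pm \nu -\mu )}+o(1).  \label{Pas}
\end{equation}
For $\nu >0$ only the upper sign is kept, and the error is $o(a^{\nu })$. By
(\ref{Prec}) these formulas may be differentiated in $t$. For $\nu >0$ the
two terms of (\ref{Q}) contribute equally, and $H=\pi ^{-1}c_{D}\Gamma
^{2}(\nu )I_{D}(\nu )(2a)^{2\nu }+o(a^{2\nu })$. Up to terms $o(a^{2\nu -D})$
we obtain
\begin{equation}
f_{D}\simeq -A(\nu )a^{2\nu -D},\qquad \varepsilon \simeq -\beta (\nu )A(\nu
)a^{2\nu -D},\qquad p\simeq -\frac{2\nu }{D}\varepsilon ,  \label{late1}
\end{equation}
where
\begin{equation}
A(\nu )=\frac{4^{\nu }c_{D}\Gamma ^{2}(\nu )I_{D}(\nu )}{\pi (D-2\nu )},
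\qquad \beta (\nu )=D\left[ \frac{D-2\nu }{4}-\xi (D+1-2\nu )\right] .
\end{equation}
This gives the amplitude of the approach to the BD state, which is known to
be a late-time attractor \cite{Ande00}. For a conformally coupled massless
field $\beta =0$, in accordance with the faster decay found in \cite{SPT}. As
a further check, the right-hand side of (\ref{H}) stays finite at $\nu =D/2$.
It gives there $\dot{f}_{D}\rightarrow \Gamma (D/2)/(2\pi ^{D/2+1})$, which
for $D=3$ is the familiar growth rate $1/(4\pi ^{2})$ of a minimally coupled
massless field \cite{Vile82}.

For $\nu =i\kappa $ there are also cross terms between the two signs in
(\ref{Pas}). By the reflection formula, their contribution to $2\pi aQ$ is
\begin{equation*}
\frac{2y}{\pi }\Gamma (\nu )\Gamma (-\nu )\left[ \sin \pi (\nu -y)-\sin \pi
(\nu +y)\right] =-4y\sin (\pi y)\frac{\coth (\pi \kappa )}{\kappa }.
\end{equation*}
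Up to terms that vanish as $a\rightarrow \infty $, we get
\begin{align}
a^{D}f_{D}& \simeq N_{D}\frac{\coth (\pi \kappa )}{\kappa }-2\,\mathrm{Re}
\left[ A(i\kappa )a^{2i\kappa }\right] ,  \notag \\
a^{D}\varepsilon & \simeq m^{2}N_{D}\frac{\coth (\pi \kappa )}{\kappa }-2\,
\mathrm{Re}\left[ \beta (i\kappa )A(i\kappa )a^{2i\kappa }\right] ,
\label{late2} \\
a^{D}p& \simeq -\frac{4\kappa }{D}\,\mathrm{Im}\left[ \beta (i\kappa
)A(i\kappa )a^{2i\kappa }\right] ,  \notag
\end{align}
with the positive constant
\begin{equation}
N_{D}=\frac{2c_{D}}{\pi D}\int_{0}^{1/2}dy\,y\sin (\pi y)\gamma _{D/2}(y)=
\frac{c_{D}}{\pi }\int_{0}^{\infty }dz\,z\,e^{-\pi z}|\Gamma (\rho +iz)|^{2}.
\end{equation}
The second equality is (\ref{Cauchy}) applied to $ye^{i\pi y}\gamma _{D/2}(y)$.
It identifies $N_{D}$ with the comoving number density of the thermal
distribution of \cite{SPT}. For large $m$ the nonoscillating part of
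$\varepsilon $ approaches $mN_{D}/a^{D}$, and the oscillating part is smaller
by a factor of order $1/m$. The pressure oscillates about zero. The quanta
that are missing from the H-vacuum at early times thus reappear, in the same
number, as an excess of nonrelativistic particles. A positive thermal excess
of this kind is known for the Milne universe \cite{Birr82,Vaud07}.

\section{Sign of the VEVs and the critical mass}

\label{sec:Sign}

According to (\ref{late1}), the sign of $f_{D}$ at late times is set by
$I_{D}(\nu )$. In this section we show that the same integral decides the
sign at all times. More precisely, $I_{D}$ has exactly one zero $\nu _{D}$ on
$[0,\infty )$, it satisfies
\begin{equation}
1/4<\nu _{D}<1/3,  \label{nuD}
\end{equation}
and the following statements hold.

\begin{enumerate}
\item[(i)] If $\nu \geq \nu _{D}$, then $f_{D}$ is negative and strictly
increasing for all $t>0$. For $\xi \leq \xi _{D}$ one also has $\varepsilon <0$
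for all $t>0$.

\item[(ii)] If $0\leq \nu <\nu _{D}$, then $f_{D}$ changes sign exactly once,
from negative to positive. For $\xi \leq \xi _{D}$, $\varepsilon $ is
negative at early times and positive at late times.

\item[(iii)] If $\nu $ is imaginary, then $f_{D}$ is negative at early times
and takes positive values at arbitrarily late times. For $\xi \leq \xi _{D}$
the same is true of $\varepsilon $.
\end{enumerate}

\subsection{The critical value}

The product $\gamma _{b}(y)=\Gamma ^{2}(b)\prod_{j\geq
0}[1-y^{2}/(b+j)^{2}]^{-1}$ shows that $\gamma _{b}$ and $\gamma _{b}/\gamma
_{b^{\prime }}$ are nondecreasing on $0\leq y\leq 1/2$ whenever $b^{\prime
}\geq b\geq 1$. We write
\begin{equation}
I_{D}(\nu )=\int_{0}^{1/2}dy\,(\nu ^{2}-y^{2})\Omega _{\nu }(y),\qquad \Omega
_{\nu }=\frac{\gamma _{D/2}}{\gamma _{1+\nu }}>0.
\end{equation}
So $I_{D}(\nu )$ has the sign of $\nu ^{2}-\overline{y^{2}}$, where the bar
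denotes the mean with the weight $\Omega _{\nu }$. Multiplying a weight by a
nondecreasing function cannot decrease this mean.

The weight $\Omega _{\nu }$ is a nondecreasing multiple of $1/\gamma
_{1}=\sin (\pi y)/(\pi y)\leq 1$. As $\int_{0}^{1/2}dy\,y^{2}/\gamma
_{1}=\pi ^{-3}$, we get $\overline{y^{2}}>2/\pi ^{3}>1/16$. For $\nu \leq 1/2$,
$\Omega _{\nu }$ is also a nonincreasing multiple of $\gamma _{1}/\gamma
_{3/2}$, a function with values between $4/\pi $ and $\pi /2$. This gives
$\overline{y^{2}}\leq (\pi ^{2}/8)/12<1/9$. Hence $I_{D}<0$ for $0\leq \nu
\leq 1/4$ and $I_{D}>0$ for $\nu \geq 1/3$.

To prove uniqueness, let $\ell (y)=\partial _{\nu }\ln \Omega _{\nu }=-\psi
(1+\nu +y)-\psi (1+\nu -y)$, where $\psi $ is the digamma function. At a zero
of $I_{D}$ we may subtract a constant from $\ell $, so that
\begin{equation}
I_{D}^{\prime }(\nu )=\int_{0}^{1/2}dy\,\Omega _{\nu }\left\{ 2\nu +(\nu
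^{2}-y^{2})\left[ \ell (y)-\ell (\nu )\right] \right\} .
\end{equation}
For $\nu >1/4$ we have $0\leq \partial _{y}\ell \leq \psi ^{\prime }(\nu
+1/2)-\psi ^{\prime }(\nu +3/2)=(\nu +1/2)^{-2}<2$. The second term in the
braces is then smaller than $1/4$ in modulus, whereas $2\nu >1/2$. The
derivative is positive at every zero, and so there is only one zero.

\subsection{Mean field squared}

Since $f_{D}(\infty )=0$, the statement about $f_{D}$ in (i) follows from $H>0$.
We first take $\nu \geq 1/2$. Put $X=\sinh ^{2}(t/2)$ and $g_{\mu }=\tanh
^{\mu }(t/2)P^{\mu }$. For $\mu <1$ we have $g_{\mu }|_{X=0}>0$, and Pfaff's
transformation gives
\begin{equation*}
\partial _{X}g_{\mu }=\frac{(\nu ^{2}-1/4)(1+X)^{-\nu -3/2}}{\Gamma (2-\mu )}
F\left( \tfrac{3}{2}+\nu ,\tfrac{1}{2}+\nu -\mu ;2-\mu ;\frac{X}{1+X}\right)
\geq 0.
\end{equation*}
From (\ref{Q}),
\begin{equation*}
aQ=2(1+X)g_{\frac{1}{2}+y}\,g_{\frac{1}{2}-y}+2X(\nu ^{2}-y^{2})g_{y-\frac{1}{2}}
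\,g_{-y-\frac{1}{2}}.
\end{equation*}
All the factors are nonnegative and nondecreasing in $X$, and the first term
is positive for $y<1/2$. Therefore
\begin{equation}
H>0,\qquad \dot{H}\geq 0\qquad \text{for }\nu \geq 1/2.  \label{Hmon}
\end{equation}

For $0\leq \nu <1/2$ the integrand in (\ref{H}) has no definite sign and a
different representation is needed. By Gauss's summation theorem,
\begin{equation*}
\frac{\cos \pi y}{\cos \pi \nu }\,\frac{(\frac{1}{2}+\nu )_{n}(\frac{1}{2}
-\nu )_{n}}{(\frac{1}{2}+y)_{n}(\frac{1}{2}-y)_{n}}=\frac{\gamma _{n+1/2}(\nu
)}{\gamma _{n+1/2}(y)}=1+\sum_{k=1}^{\infty }\frac{(\nu +y)_{k}(\nu -y)_{k}}{
k!\,(n+\frac{1}{2}+\nu )_{k}}.
\end{equation*}
We insert this in the series for (\ref{hD}) and write $1/(n+\frac{1}{2}+\nu
)_{k}$ as a beta integral. The sum over $n$ becomes a binomial series, and we
obtain
\begin{equation}
H=\frac{2c_{D}\cos \pi \nu }{\pi }\int_{0}^{1/2}dy\,\gamma _{D/2}(y)\left[
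1+\sum_{k=1}^{\infty }(\nu +y)_{k}(\nu -y)_{k}R_{k}(a)\right] ,  \label{Hrep}
\end{equation}
where
\begin{equation}
R_{k}(a)=\int_{0}^{1}dv\,\frac{v^{\nu -1}(1-v)^{k-1}}{k!\,(k-1)!}\sqrt{\frac{
v(1+a^{2})}{1+va^{2}}}.
\end{equation}
At fixed $y$ all the terms with $k\geq 1$ have the same sign, and the series
is dominated by $\sqrt{1+a^{2}}$ times the Gauss series with $n=0$. This
justifies the rearrangement for $a<1$, and (\ref{Hrep}) extends to all $a>0$
by analyticity. The square root increases with $a$ and tends to 1. Hence
$R_{k}$ is strictly increasing, with the limit $1/[k!(\nu )_{k}]$ (infinite
for $\nu =0$).

Let $\nu _{D}\leq \nu <1/2$. We define
\begin{equation*}
r_{k}=(\nu )_{k}^{2}R_{k}\leq \frac{(\nu )_{k}}{k!},\qquad \Pi
_{k}=\prod_{j=0}^{k-1}\left[ 1-\frac{y^{2}}{(\nu +j)^{2}}\right] ,\qquad \Pi
_{\infty }=\frac{\Gamma ^{2}(\nu )}{\gamma _{\nu }(y)}.
\end{equation*}
The sum $\sum_{k}r_{k}$ is finite, being the series in (\ref{Hrep}) at $y=0$.
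The square bracket in (\ref{Hrep}) equals
\begin{equation}
\Pi _{\infty }\sum_{k=1}^{\infty }r_{k}+\left\{ 1-\sum_{k=1}^{\infty }(\Pi
_{\infty }-\Pi _{k})r_{k}\right\} .  \label{split}
\end{equation}
The integral of the first term with the weight $\gamma _{D/2}$ is $\Gamma
^{2}(\nu )I_{D}(\nu )\sum_{k}r_{k}\geq 0$. For $y\leq \nu $ we have $\Pi
_{k}\geq \Pi _{\infty }$, and the expression in braces is at least 1. For
$\nu <y\leq 1/2$, using $\nu >1/4$, we estimate
\begin{equation*}
\Pi _{\infty }-\Pi _{k}\leq \left( \frac{y^{2}}{\nu ^{2}}-1\right)
\sum_{j=k}^{\infty }\frac{y^{2}}{(\nu +j)^{2}}\leq \frac{1-4\nu ^{2}}{16\nu
^{2}(k+\nu -1/2)}\leq \frac{1-4\nu ^{2}}{6\nu ^{2}(k+1)}.
\end{equation*}
Since $\sum_{k\geq 1}(\nu )_{k}/(k+1)!=\nu /(1-\nu )$, it follows that
\begin{equation*}
\sum_{k=1}^{\infty }(\Pi _{\infty }-\Pi _{k})r_{k}\leq \frac{1-4\nu ^{2}}{6\nu
(1-\nu )}\leq \frac{2}{3}.
\end{equation*}
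The expression in braces in (\ref{split}) is thus at least $1/3$ for every $y$,
and $H>0$ for all $a$.

Now let $0\leq \nu <\nu _{D}$. As $\gamma _{\nu +k}(y)$ is nondecreasing in $y$,
the coefficient of each $R_{k}$ in (\ref{Hrep}) is negative:
\begin{align*}
\int_{0}^{1/2}dy\,\gamma _{D/2}(y)(\nu +y)_{k}(\nu -y)_{k}&
=\int_{0}^{1/2}dy\,(\nu ^{2}-y^{2})\Omega _{\nu }(y)\gamma _{\nu +k}(y) \\
& \leq \gamma _{\nu +k}(\nu )I_{D}(\nu )<0.
\end{align*}
Hence $H$ decreases strictly from its positive initial value. It tends to
$-\infty $: for $\nu >0$ because $\gamma _{\nu +k}(\nu )/[k!(\nu )_{k}]\sim
\Gamma (\nu )k^{\nu -1}$ is not summable, and for $\nu =0$ because $R_{k}$ is
unbounded. So $f_{D}$ rises from $-\infty $ to a single maximum and then
decreases to zero. It has exactly one zero, and $a^{D}f_{D}\rightarrow
+\infty $. This proves the statement about $f_{D}$ in (ii). The one in (iii)
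follows from (\ref{late2}), evaluated at the times at which the oscillating
term vanishes.

\subsection{Energy density}

Let $\xi \leq \xi _{D}$. By (\ref{early}), the function $a^{D+1}\varepsilon $
starts from the negative value $C_{D}(\xi )$. For $\nu \geq 1/2$ the
right-hand side of (\ref{cons}) is nonpositive by (\ref{Hmon}), and so
$\varepsilon <0$ at all times.

For the remaining values of $\nu $ the mass is nonzero, since
\begin{equation}
m^{2}=\tfrac{1}{4}-\nu ^{2}+D(D+1)(\xi _{D}-\xi )>0.  \label{mass}
\end{equation}
If $\nu _{D}\leq \nu <1/2$ and $\xi =\xi _{D}$, the right-hand side of
(\ref{cons}) is $m^{2}a^{D}f_{D}<0$, and again $\varepsilon <0$. To pass to
smaller $\xi $ we keep $\nu $ fixed, so that $f_{D}$ and $f_{D+2}$ do not
change. From (\ref{eps}) and (\ref{mass}),
\begin{equation}
\left. \partial _{\xi }\varepsilon \right\vert _{\nu }=D(\coth t\,\dot{f}_{D}
-f_{D})>0.
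\end{equation}
Lowering $\xi $ therefore lowers $\varepsilon $, which completes the proof of
(i).

If $0\leq \nu <\nu _{D}$, the first term on the right-hand side of
(\ref{cons}) is nonnegative and the second tends to $+\infty $. Hence
$\varepsilon >0$ at late times, which proves (ii). For imaginary $\nu $ the
nonoscillating term of $\varepsilon $ in (\ref{late2}) is positive by
(\ref{mass}), and this proves (iii).

\section{Conclusion}

\label{sec:Conc}

We have determined the local characteristics of the H-vacuum for a scalar
field with $m^{2}+\xi R>0$ in any spatial dimension $D\geq 2$. The main tool
is the Ward identity (\ref{Ward}), which expresses the breaking of dS
invariance by an integral over a finite interval. The difference of the
Hadamard functions is given by (\ref{DW}), the mean field squared by
(\ref{hD}) and (\ref{fD}), and the energy-momentum tensor by (\ref{eps}) and
(\ref{pres}). The curvature radius is restored by the replacements
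$t\rightarrow t/\alpha $, $m\rightarrow m\alpha $, and by the factors $\alpha
^{1-D}$ for the field squared and $\alpha ^{-D-1}$ for the energy-momentum
tensor. The results of \cite{Pfau82,SPT} correspond to the case in which the
hypergeometric function in (\ref{hD}) equals 1.

The inequality $\langle \varphi ^{2}\rangle <\langle \varphi ^{2}\rangle _{\mathrm{BD}}$
holds at all times if and only if
\begin{equation}
m^{2}\alpha ^{2}+\xi D(D+1)\leq D^{2}/4-\nu _{D}^{2},
\end{equation}
where $\nu _{D}$ is the unique nonnegative zero of the integral (\ref{ID}).
For $\xi \leq \xi _{D}$, a range that includes minimal and conformal
coupling, the same condition is necessary and sufficient for $\langle
T_{0}^{0}\rangle <\langle T_{0}^{0}\rangle _{\mathrm{BD}}$ at all times. By
(\ref{nuD}), the critical value of $m^{2}\alpha ^{2}$ at conformal coupling
lies between $5/36$ and $3/16$ in every dimension. Above the critical mass
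the initial energy deficit turns into an excess, which for heavy fields is
that of a nonrelativistic gas. Unless $\nu $ is a half-integer, the BD state
cannot be described by occupation numbers of H-quanta. For $\xi >\xi _{D}$
the formulas for the VEVs and their asymptotics remain valid, but we have not
classified the sign of the energy density at intermediate times.

\end{document}
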